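\documentclass[leqno]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\Smu}{S^{d_0}_\mu}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Uniqueness in Law for Degenerate Diffusions\\
       by a Weighted $L^2$-estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Brunick's theorem that the martingale problem
  for
  \begin{equation*}
    \partial_t + \frac12 \sum_{i,j=1}^{d_0} a^{ij}(t,x)\,\partial_{ij}
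    + \sum_{i=1}^{d_0} b^i(t,x)\,\partial_i
    + \sum_{i,j=1}^{d} B^{ij} x^j \,\partial_i,
    \qquad d_0 \leq d,
  \end{equation*}
  is well-posed when $a$ is positive definite and continuous in space. We
  also prove its companion for nonlinear drift. No Calder\'on--Zygmund
  theory is used. Its place is taken by an $L^2$-estimate, weighted by the
  Gaussian density issued from the starting point, which follows from two
  energy identities and the Cayley--Hamilton theorem. The matrix $B$ need
  only satisfy Kalman's rank condition.
  \medskip

  \noindent\textbf{Keywords:} martingale problem, degenerate diffusion,
  Kolmogorov operator, Gaussian weight.

  \noindent\textbf{Mathematics Subject Classification (2020):} 60H10, 35K65.
\end{abstract}

\section{Introduction} \label{sec:1}

Our subject is the stochastic differential equation
\begin{equation} \label{eq:sde}
  dX_t = b(t,X_t)\,dt + \sigma(t,X_t)\,dW_t
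\end{equation}
in $\R^d$, in the case where the noise drives only the first $d_0$
coordinates. Brunick~\cite{Br} showed that continuity of the covariance is
enough for uniqueness in law, provided that the drift carries the noise to
the other coordinates in a suitable way. We prove his results, in their full
generality, by an elementary Hilbert space argument.

For $d_0 = d$, uniqueness with continuous covariance is the theorem of
Stroock and Varadhan~\cite{SV}, whose proof rests on the $L^p$-theory of
singular integrals. Bass and Perkins~\cite{BP} found a short proof without
singular integrals, and Menozzi~\cite{Me1} adapted it to degenerate
equations. That method needs a H\"older or Dini-type modulus of continuity.

For $d_0 < d$ and merely continuous covariance, the proofs known to us all
pass through a Calder\'on--Zygmund estimate. Brunick derives one on a
homogeneous group, using pointwise kernel bounds, the Cotlar--Stein lemma
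and H\"ormander's integral condition. Priola~\cite{Pr} treats autonomous
equations under Kalman's rank condition, starting from the $L^p$-estimates
of Bramanti, Cupini, Lanconelli and Priola~\cite{BCLP}. Menozzi~\cite{Me2}
proves such an estimate for chains of equations with nonlinear drift.
Further proofs of $L^p$-estimates with time-dependent coefficients are given
by Chen and Zhang~\cite{CZ} and by Biagi and Bramanti~\cite{BB}.

The exact statements are in Section~\ref{sec:5}; here we describe the two
equations that they cover. Write $x = (x',x'') \in \R^{d_0} \times
\R^{d-d_0}$ and let $J$ be the matrix of the map $x' \mapsto (x',0)$. The
first equation is
\begin{equation} \label{eq:ex1}
  dX_t = \{BX_t + J b'(t,X_t)\}\,dt + J a^{1/2}(t,X_t)\,dW_t,
\end{equation}
where the columns of $J, BJ, \dots, B^{d-1}J$ span $\R^d$. The second is
\begin{equation} \label{eq:ex2}
  \left\{
  \begin{aligned}
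    dX'_t &= b'(t,X_t)\,dt + a^{1/2}(t,X_t)\,dW_t, \\
    dX''_t &= b''(t,X_t)\,dt,
  \end{aligned}
  \right.
\end{equation}
where $b''$ is $C^1$ in $(t,x'')$ and $C^2$ in $x'$, and $D_{x'}b''$ has
rank $d-d_0$. In both, $a$ is positive definite and continuous in $x$,
locally uniformly in $t$, the function $b'$ is measurable, and the
coefficients grow at most linearly. Theorems~\ref{thm:linear}
and~\ref{thm:nonlinear} give weak existence and uniqueness for
\eqref{eq:ex1} and~\eqref{eq:ex2}. The former contains
\cite[Theorem~5.10]{Br}, in which $B$ has a special block form, and the
latter is \cite[Theorem~5.14]{Br}.

We keep the plan of Stroock and Varadhan, which is to perturb a Gaussian
process and then localize. The perturbation requires a norm on functions $f$
of space and time that controls two things: the second derivatives of the
Gaussian potential $Gf$, and the value of $Gf$ at the starting point. The
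usual $L^2$-norm fails to control the latter as soon as $d \geq 2$, and this
is the reason for working in $L^p$ with $p$ large. But the norm may depend
on the starting point. If $\gamma_t$ is the density of the Gaussian process
started there, we use
\begin{equation*}
  \|f\|_{\cH}^2 = \int_0^T\!\!\int_{\R^d} f(t,x)^2 \, t^{1/2}
  \gamma_t(x)\,dx\,dt.
\end{equation*}
The value of $Gf$ at the starting point is then bounded by the
Cauchy--Schwarz inequality. To bound a second derivative we pair it with a
test function, put one derivative on each factor, and apply the energy
identities for the backward and forward equations. Degeneracy causes just
one difficulty, namely that the energy identities control derivatives in
directions that vary with time. The Cayley--Hamilton theorem expresses the
direction we need through those that are controlled. No group structure,
almost orthogonality, covering lemma or interpolation enters. In exchange,
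we do not recover the $L^p$-estimates themselves.

Several ingredients have precedents. Weighted $L^2$-estimates as a source of
pointwise bounds go back to Cordes~\cite{Co}. Maximal $L^2$-regularity with
respect to invariant Gaussian measures was proved by Farkas and
Lunardi~\cite{FL} for degenerate operators and by Geissert and
Lunardi~\cite{GL} for nonautonomous ones. Athreya, Barlow, Bass and
Perkins~\cite{ABBP} prove uniqueness for a different degenerate problem by
perturbation in $L^2$, with a separate regularity argument to reach every
starting point. Bounding a bilinear form by two square functions is standard
in Littlewood--Paley theory~\cite{St}. Removing a linear drift by a change
of coordinates is also standard. Hao and Zhang~\cite{HZ} combine it with a
kinetic version of Lemma~\ref{lem:cov} and with dissipation identities for
Gaussian convolutions to prove a Krylov estimate for measurable
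coefficients; see also~\cite{LMMNSZ}. The idea of taking $b''$ as a new
coordinate in~\eqref{eq:ex2} is Brunick's. What we believe to be new is
Theorem~\ref{thm:L2} and its use to obtain uniqueness directly at each
starting point.

Section~\ref{sec:2} fixes notation and lists the general facts about
martingale problems that we quote. Section~\ref{sec:3} contains the energy
estimates and Section~\ref{sec:4} the weighted $L^2$-estimate. The
well-posedness theorems are proved in Section~\ref{sec:5}.

\section{Notation and Algebraic Structure} \label{sec:2}

For a matrix, $\|\cdot\|$ is the operator norm. The set of symmetric
nonnegative $d \times d$ matrices is $S^d_+$, and $S^d_\mu$ consists of
those with spectrum in $[1/\mu,\mu]$. Smooth functions of compact support
form the class $C^\infty_K$, and $D$ is the gradient in space. The canonical
process on $C(\R_+;\R^d)$ is $X$. For a stopping time $\tau$ of its natural
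filtration, $\cC_\tau$ is the $\sigma$-field generated by $X_{\cdot \wedge
\tau}$. Open subsets of $\R_+ \times \R^d$ are meant in the relative
topology.

\begin{definition}
  Let $A : \R_+ \times \R^d \to S^d_+$ and $b : \R_+ \times \R^d \to \R^d$
  be locally bounded and Borel, and set $\cL = \partial_t + \frac12
  \tr(AD^2) + \langle b, D\rangle$. A law $\PP$ on $C(\R_+;\R^d)$
  \emph{solves the $(A,b)$-martingale problem from $(s,x)$ up to} a stopping
  time $\tau \geq s$ if $X_t = x$ for $t \leq s$ almost surely and
  \begin{equation*}
    f(t \wedge \tau, X_{t \wedge \tau})
    - \int_s^{t \wedge \tau} \cL f(r,X_r)\,dr, \qquad t \geq s,
  \end{equation*}
  is a martingale for every $f \in C^\infty_K(\R_+ \times \R^d)$. If $\tau =
  \infty$ we call $\PP$ a \emph{solution}. The problem is \emph{well-posed}
  if there is exactly one solution from each $(s,x)$.
\end{definition}

Equivalently, up to time $\tau$ the process $X_t - \int_s^t b(r,X_r)\,dr$ is
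a local martingale with quadratic variation $\int_s^t A(r,X_r)\,dr$. If $a$
takes values in $S^{d_0}_+$, we write $(a,b)$ for $(JaJ^\top,b)$.

Besides It\^o's formula and Girsanov's theorem, we use four general facts
from~\cite{SV}. None of them involves any nondegeneracy.
\begin{itemize}
\item[(M1)] If $A$ and $b$ are bounded and continuous in $x$, there is a
  solution from every point (Theorem~6.1.7).
\item[(M2)] Let $A$ and $b$ be bounded. If any two solutions with a common
  starting point have the same one-dimensional marginals, then there is at
  most one solution from each point (Theorem~6.2.3 and Corollary~6.2.4).
\item[(M3)] If $A$ and $b$ are bounded and the problem is well-posed, a law
  that solves it up to a bounded stopping time $\tau$ agrees on $\cC_\tau$
  with the solution (Theorem~6.1.2 and Exercise~6.7.4).
\item[(M4)] If $\PP$ is a solution from $(s,x)$ and $\tau \geq s$ is a
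  bounded stopping time, the conditional law of $X_{\cdot \vee \tau}$ given
  $\cC_\tau$ is almost surely a solution from $(\tau,X_\tau)$
  (Theorems~1.2.10 and~6.2.1; local boundedness suffices, as the test
  functions have compact support).
\end{itemize}

Throughout, $B$ is a $d \times d$ matrix satisfying Kalman's condition
\begin{equation} \label{eq:kalman}
  \operatorname{rank}\,[\,J \;\; BJ \;\; \cdots \;\; B^{d-1}J\,] = d.
\end{equation}
In~\cite{Br} one has $\R^d = \R^{d_0} \times \dots \times \R^{d_n}$, and the
only nonzero blocks of $B$ are surjections $B_k : \R^{d_{k-1}} \to
\R^{d_k}$. The range of $B^kJ$ is then the factor $\R^{d_k}$,
so~\eqref{eq:kalman} holds.

We fix $T > 0$ and $\mu \geq 1$. The letter $N$ stands for constants that
depend only on $B$, $d_0$, $\mu$ and an upper bound for $T$.

The substitution $Y_t = e^{-tB}X_t$ removes the drift $BX_t$. The noise then
acts along the columns of the matrix $V(t)$ below, and we write $\nabla_t$
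for differentiation along these columns:
\begin{equation*}
  V(t) = e^{-tB}J, \qquad
  \nabla_t = (\nabla^1_t,\dots,\nabla^{d_0}_t) = V(t)^\top D.
\end{equation*}

\begin{lemma} \label{lem:CH}
  For $|h| \leq T$ there are real numbers $\ell_k(h)$ with $|\ell_k(h)| \leq
  N$ such that, for all $s \in \R$,
  \begin{equation*}
    V(s) = \sum_{k=1}^d \ell_k(h)\,V(s+kh), \qquad\text{and hence}\qquad
    \nabla_s = \sum_{k=1}^d \ell_k(h)\,\nabla_{s+kh}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $z^d - \sum_{k=1}^d \ell_k(h) z^{d-k}$ be the characteristic
  polynomial of $e^{hB}$. Its coefficients are continuous in $h$, and the
  Cayley--Hamilton theorem gives $I = \sum_k \ell_k(h) e^{-khB}$. Multiply
  on the right by $V(s)$.
\end{proof}

\section{Energy Estimates for a Transition Function} \label{sec:3}

Fix a Borel function $c : \R_+ \to \Smu$ and put
\begin{equation*}
  \dot C_t = V(t)c(t)V(t)^\top, \qquad C_t = \int_0^t \dot C_r\,dr, \qquad
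  L_t = \frac12 \sum_{i,j=1}^{d_0} c^{ij}(t)\,\nabla^i_t\nabla^j_t.
\end{equation*}

\begin{lemma} \label{lem:cov}
  For $0 < t \leq T$, the matrix $C_t$ is invertible and $\tr(C_t^{-1}\dot
  C_t) \leq N/t$.
\end{lemma}
\begin{proof}
  If $\langle C_t\xi,\xi\rangle = 0$, then $V(r)^\top\xi = 0$ on $[0,t]$.
  Differentiating at $r=0$ gives $(B^kJ)^\top\xi = 0$ for all $k \geq 0$, so
  $\xi = 0$ by~\eqref{eq:kalman}. Next, Lemma~\ref{lem:CH} gives
  $|V(t)^\top\xi|^2 \leq N\sum_k |V(t-kh)^\top\xi|^2$ for every $\xi$.
  Averaging over $0 < h < t/d$, we obtain
  \begin{equation*}
    |V(t)^\top\xi|^2 \leq \frac Nt \int_0^t |V(r)^\top\xi|^2\,dr.
  \end{equation*}
  Thus $\dot C_t \leq (N/t)\,C_t$, which implies the bound on the trace.
\end{proof}

Let $\gamma_t$ be the centered Gaussian density with covariance $C_t$. For
$s \leq t$, let $P_{s,t}$ be convolution with the centered Gaussian law of
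covariance $C_t - C_s$. These operators are symmetric for Lebesgue measure,
and they commute with each other and with derivatives. For $s \leq r \leq t$
we have $P_{s,r}P_{r,t} = P_{s,t}$, and $P_{s,t}\gamma_s = \gamma_t$. For
$\phi \in C^\infty_K(\R^d)$ the equations
\begin{equation*}
  \partial_t P_{s,t}\phi = L_tP_{s,t}\phi, \qquad
  \partial_s P_{s,t}\phi = -L_sP_{s,t}\phi, \qquad
  \partial_t\gamma_t = L_t\gamma_t
\end{equation*}
hold at almost every positive time, the functions involved being locally
Lipschitz in time. For $t>0$ and scalar or vector-valued functions on $\R^d$
we use the dual pair of norms
\begin{equation*}
  \|\phi\|_t^2 = \int |\phi|^2\,\gamma_t\,dx, \qquad
  \|\psi\|_{t,*}^2 = \int |\psi|^2\,\gamma_t^{-1}\,dx.
\end{equation*}
The Cauchy--Schwarz inequality gives $|P_{s,t}\phi|^2 \leq
P_{s,t}(|\phi|^2)$ and $|P_{s,t}\psi|^2 \leq \gamma_t\,
P_{s,t}(|\psi|^2/\gamma_s)$. On integrating, we get
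\begin{equation} \label{eq:contract}
  \|P_{s,t}\phi\|_s \leq \|\phi\|_t, \qquad
  \|P_{s,t}\psi\|_{t,*} \leq \|\psi\|_{s,*}, \qquad 0 < s \leq t.
\end{equation}

\begin{lemma} \label{lem:energy}
  For $\phi,\psi \in C^\infty_K(\R^d)$ and $s,t \in (0,T]$,
  \begin{align}
    \label{eq:back}
    \int_0^t \|\nabla_r P_{r,t}\phi\|_r^2\,dr &\leq \mu\,\|\phi\|_t^2, \\
    \label{eq:forward}
    \int_s^T r^{-1/2}\,\|\nabla_r P_{s,r}\psi\|_{r,*}^2\,dr
      &\leq N s^{-1/2}\,\|\psi\|_{s,*}^2.
  \end{align}
\end{lemma}
\begin{proof}
  Both parts use
  \begin{equation*}
    L_r(u^2) - 2uL_ru = \langle c(r)\nabla_ru,\nabla_ru\rangle
    \geq \mu^{-1}|\nabla_ru|^2.
  \end{equation*}
  For $u_r = P_{r,t}\phi$, integration by parts gives
  \begin{equation*}
    \frac{d}{dr}\|u_r\|_r^2
    = \int \{L_r(u_r^2) - 2u_rL_ru_r\}\,\gamma_r\,dx
    \geq \mu^{-1}\|\nabla_ru_r\|_r^2,
  \end{equation*}
  and~\eqref{eq:back} follows.

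  Now let $v_r = P_{s,r}\psi$, $w_r = 1/\gamma_r$ and $e(r) =
  \|v_r\|_{r,*}^2$. With $z = C_r^{-1}x$, the formula for the Gaussian
  density gives
  \begin{align*}
    \partial_rw_r &= \tfrac12\{\tr(C_r^{-1}\dot C_r)
                       - \langle \dot C_rz,z\rangle\}\,w_r, \\
    L_rw_r &= \tfrac12\{\tr(C_r^{-1}\dot C_r)
                       + \langle \dot C_rz,z\rangle\}\,w_r.
  \end{align*}
  Hence $(\partial_r + L_r)w_r \leq (N/r)\,w_r$ by Lemma~\ref{lem:cov}, and
  \begin{align*}
    e'(r) &= \int \{2v_rL_rv_r - L_r(v_r^2)\}\,w_r\,dx
             + \int v_r^2\,(\partial_r + L_r)w_r\,dx \\
          &\leq -\mu^{-1}\|\nabla_rv_r\|_{r,*}^2 + (N/r)\,e(r).
  \end{align*}
  To justify this computation, note that each derivative of $\psi$ is
  bounded by a multiple of $\gamma_s$. The corresponding derivative of $v_r$
  is bounded by the same multiple of $\gamma_r$, so every integrand is at
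  most a fixed polynomial times $\gamma_r$ for $r \in [s,T]$.
  By~\eqref{eq:contract} the function $e$ is nonincreasing. Therefore
  \begin{equation*}
    \frac1\mu\int_s^T r^{-1/2}\|\nabla_rv_r\|_{r,*}^2\,dr
    \leq s^{-1/2}\int_s^T (-e'(r))\,dr + Ne(s)\int_s^T r^{-3/2}\,dr,
  \end{equation*}
  and the right side is at most $(1+2N)\,s^{-1/2}e(s)$.
\end{proof}

\section{A Weighted $L^2$-estimate} \label{sec:4}

For a function $f$ on $(0,T) \times \R^d$ write $f_t = f(t,\cdot)$. Let
$\cH$ and $\cH^*$ be the weighted $L^2$-spaces with norms
\begin{equation*}
  \|f\|_{\cH}^2 = \int_0^T t^{1/2}\,\|f_t\|_t^2\,dt, \qquad
  \|g\|_{\cH^*}^2 = \int_0^T t^{-1/2}\,\|g_t\|_{t,*}^2\,dt.
\end{equation*}
They are dual to each other under $(f,g) = \iint fg\,dx\,dt$, and $\cD =
C^\infty_K((0,T) \times \R^d)$ is dense in both. For $f \in \cD$ and $1 \leq
i,j \leq d_0$, define the bounded continuous functions
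\begin{equation*}
  Gf(s,x) = \int_s^T P_{s,t}f_t(x)\,dt, \qquad
  K^{ij}f(s,x) = \nabla^i_s\nabla^j_s\,Gf(s,x).
\end{equation*}
The uniqueness proof rests on the next estimate.

\begin{theorem} \label{thm:L2}
  There is a constant $N_0$, depending only on $B$, $d_0$, $\mu$ and an
  upper bound for $T$, such that $\|K^{ij}f\|_{\cH} \leq N_0\|f\|_{\cH}$ for
  all $f \in \cD$.
\end{theorem}
\begin{proof}
  Let $g \in \cD$. For $0 < s < t < T$ and $1 \leq k \leq d$, set
  \begin{equation*}
    q_k = s + \frac{k}{2d^2}\,(t-s), \qquad
    r_k = s + \frac{k}{2d}\,(t-s), \qquad m = q_d = r_1.
  \end{equation*}
  These are two arithmetic progressions issued from $s$, and $s < q_k \leq m
  \leq r_k < t$. Splitting $P_{s,t}$ at $m$ and integrating by parts once,
  \begin{equation*}
    \int g_s\,\nabla^i_s\nabla^j_sP_{s,t}f_t\,dx
    = -\int (\nabla^j_sP_{m,t}f_t)\,(\nabla^i_sP_{s,m}g_s)\,dx.
  \end{equation*}
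  The right side is bounded in absolute value by $\alpha(s,t)\beta(s,t)$,
  where
  \begin{equation*}
    \alpha(s,t) = \|\nabla_sP_{m,t}f_t\|_m, \qquad
    \beta(s,t) = \|\nabla_sP_{s,m}g_s\|_{m,*}.
  \end{equation*}
  By Lemma~\ref{lem:CH}, $\nabla_s$ is a combination of the $\nabla_{r_k}$
  with bounded coefficients, and likewise of the $\nabla_{q_k}$. Together
  with~\eqref{eq:contract}, this gives
  \begin{align*}
    \alpha(s,t)
    &\leq N\sum_k \|P_{m,r_k}\nabla_{r_k}P_{r_k,t}f_t\|_m
     \leq N\sum_k \|\nabla_{r_k}P_{r_k,t}f_t\|_{r_k}, \\
    \beta(s,t)
    &\leq N\sum_k \|P_{q_k,m}\nabla_{q_k}P_{s,q_k}g_s\|_{m,*}
     \leq N\sum_k \|\nabla_{q_k}P_{s,q_k}g_s\|_{q_k,*}.
  \end{align*}
  For fixed $t$, the affine map $s \mapsto r_k$ sends $(0,t)$ into itself
  and has slope at least $1/2$. For fixed $s$, the affine map $t \mapsto
  q_k$ sends $(s,T)$ into itself and has slope at least $1/(2d^2)$; also
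  $t^{-1/2} \leq q_k^{-1/2}$. Changing variables and applying
  Lemma~\ref{lem:energy}, we find
  \begin{equation*}
    \int_0^t \alpha(s,t)^2\,ds \leq N\|f_t\|_t^2, \qquad
    \int_s^T t^{-1/2}\beta(s,t)^2\,dt \leq Ns^{-1/2}\|g_s\|_{s,*}^2.
  \end{equation*}
  Consequently
  \begin{align*}
    |(K^{ij}f,g)|
    &\leq \Bigl(\iint_{s<t} t^{1/2}\alpha^2\,ds\,dt\Bigr)^{1/2}
          \Bigl(\iint_{s<t} t^{-1/2}\beta^2\,ds\,dt\Bigr)^{1/2} \\
    &\leq N\,\|f\|_{\cH}\,\|g\|_{\cH^*},
  \end{align*}
  and the theorem follows by duality.
\end{proof}

\section{Well-Posedness of the Martingale Problem} \label{sec:5}

We first treat a driftless problem whose covariance is close to $c$. We then
restore the drift, localize, and prove the two main theorems. Set
\begin{equation*}
  \varepsilon = \min\Bigl\{\frac1{2\mu},\ \frac1{d_0^2N_0}\Bigr\}, \qquad
  Rf = \frac\varepsilon2\sum_{i,j=1}^{d_0}|K^{ij}f|.
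\end{equation*}
Regard $\gamma$ as a function of $(t,x)$. Theorem~\ref{thm:L2} and the
identity $\|\gamma_t\|_{t,*} = 1$ give
\begin{equation} \label{eq:half}
  \|Rf\|_{\cH} \leq \tfrac12\|f\|_{\cH} \quad (f \in \cD), \qquad
  \|\gamma\|_{\cH^*}^2 = 2\sqrt T.
\end{equation}
In the next two lemmas, $Y$ is a continuous martingale on $[0,T]$, defined
on any filtered probability space, such that
\begin{equation} \label{eq:Y}
  Y_0 = 0, \qquad d\langle Y\rangle_t = V(t)\,a_t\,V(t)^\top dt, \qquad
  \|a_t - c(t)\| \leq \varepsilon,
\end{equation}
for a progressive $S^{d_0}_+$-valued process $(a_t)$.

\begin{lemma} \label{lem:duhamel}
  For $f \in \cD$,
  \begin{equation} \label{eq:duhamel}
    \E\int_0^T f(t,Y_t)\,dt = (f,\gamma)
    + \frac12\sum_{i,j=1}^{d_0}\E\int_0^T \{a^{ij}_s - c^{ij}(s)\}\,
      K^{ij}f(s,Y_s)\,ds.
  \end{equation}
\end{lemma}
\begin{proof}
  If $\phi(x) = e^{\mathrm i\langle\xi,x\rangle}$, then $P_{s,t}\phi =
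  e^{-\langle(C_t-C_s)\xi,\xi\rangle/2}\phi$, and It\^o's formula for $s
  \mapsto P_{s,t}\phi(Y_s)$ gives
  \begin{equation*}
    \E\,\phi(Y_t) = P_{0,t}\phi(0)
    + \frac12\sum_{i,j}\E\int_0^t \{a^{ij}_s - c^{ij}(s)\}\,
      \nabla^i_s\nabla^j_sP_{s,t}\phi(Y_s)\,ds.
  \end{equation*}
  Fourier inversion extends this to $\phi = f_t$. Now integrate in $t$.
\end{proof}

\begin{lemma} \label{lem:apriori}
  There is $\rho \in \cH^*$ such that $\E\int_0^T f(t,Y_t)\,dt = (f,\rho)$
  for all bounded Borel $f$.
\end{lemma}
\begin{proof}
  We replace a short initial piece of $Y$ by a Gaussian one. On a product
  extension of the probability space, let $Z$ be an independent continuous
  Gaussian martingale with $Z_0 = 0$ and $\langle Z\rangle_t = C_t$. For $0
  < \delta < T$ set
  \begin{equation*}
    Y^\delta_t = Z_{t\wedge\delta} + Y_t - Y_{t\wedge\delta}.
  \end{equation*}
  This process also satisfies~\eqref{eq:Y}, with $a_t$ replaced by $c(t)$
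  for $t \leq \delta$. The density $\rho^\delta_t$ of $Y^\delta_t$ equals
  $\gamma_t$ for $t \leq \delta$, and $\rho^\delta_t(x) =
  \E\,\gamma_\delta(x - Y_t + Y_\delta)$ for $t > \delta$.

  We check that $\rho^\delta \in \cH^*$. Let $t > \delta$ and $\xi,z \in
  \R^d$. Then
  \begin{equation*}
    \gamma_\delta(z) \leq \gamma_\delta(0)\,
      e^{\frac12\langle C_\delta\xi,\xi\rangle - \langle\xi,z\rangle},
    \qquad
    \E\,e^{\langle\xi,Y_t-Y_\delta\rangle}
      \leq e^{\frac34\langle(C_t-C_\delta)\xi,\xi\rangle}.
  \end{equation*}
  The first inequality is a completion of the square. The second comes from
  the exponential supermartingale, since $a_r \leq \frac32c(r)$. Combining
  them and choosing $\xi = \frac23C_t^{-1}x$, we get
  \begin{equation*}
    \rho^\delta_t(x) \leq \gamma_\delta(0)\,
      e^{\frac34\langle C_t\xi,\xi\rangle - \langle\xi,x\rangle}
    = \gamma_\delta(0)\,e^{-\frac13\langle C_t^{-1}x,x\rangle}.
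  \end{equation*}
  So $\|\rho^\delta_t\|_{t,*}^2 \leq 3^{d/2}\det C_t/\det C_\delta$, and
  $\|\rho^\delta\|_{\cH^*}$ is finite.

  Now~\eqref{eq:duhamel} for $Y^\delta$ and~\eqref{eq:half} show that, for
  $f \in \cD$,
  \begin{equation*}
    |(f,\rho^\delta)| \leq |(f,\gamma)| + (Rf,\rho^\delta)
    \leq \bigl(\|\gamma\|_{\cH^*} + \tfrac12\|\rho^\delta\|_{\cH^*}\bigr)\,
         \|f\|_{\cH}.
  \end{equation*}
  Hence $\|\rho^\delta\|_{\cH^*} \leq 2\|\gamma\|_{\cH^*}$. Since $Y^\delta
  \to Y$ pathwise as $\delta \to 0$,
  \begin{equation*}
    \Bigl|\E\int_0^T f(t,Y_t)\,dt\Bigr|
    \leq 2\,\|\gamma\|_{\cH^*}\|f\|_{\cH}, \qquad f \in \cD.
  \end{equation*}
  By the Riesz representation theorem, the occupation measure of $(t,Y_t)$
  on $(0,T) \times \R^d$ has a density in $\cH^*$.
\end{proof}

\begin{lemma} \label{lem:model}
  Let $a : \R_+ \times \R^d \to S^{d_0}_+$ be Borel and continuous in space,
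  with $\|a(t,y) - c(t)\| \leq \varepsilon$ everywhere. Put $A(t,y) =
  V(t)a(t,y)V(t)^\top$ for $t \leq T$ and $A(t,y) = 0$ for $t > T$. Then the
  $(A,0)$-martingale problem is well-posed.
\end{lemma}
\begin{proof}
  Existence is (M1). Take two solutions from $(0,0)$, let $\rho_1,\rho_2 \in
  \cH^*$ be given by Lemma~\ref{lem:apriori}, and put $\rho = \rho_1 -
  \rho_2$. Subtracting the two identities~\eqref{eq:duhamel} gives
  \begin{equation*}
    |(f,\rho)|
    = \Bigl|\frac12\sum_{i,j}\bigl((a^{ij}-c^{ij})K^{ij}f,\,\rho\bigr)\Bigr|
    \leq (Rf,|\rho|) \leq \tfrac12\|f\|_{\cH}\|\rho\|_{\cH^*}
  \end{equation*}
  for all $f \in \cD$. Thus $\rho = 0$. The paths are continuous, and
  constant after time $T$, so the two solutions have the same
  one-dimensional marginals.

  For solutions from $(s,y)$ with $s < T$, apply this argument to the
  process $e^{sB}(X_{s+t} - y)$, with $c(s+\cdot)$ and $T-s$ in place of $c$
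  and $T$. This is legitimate because $e^{sB}V(s+t) = V(t)$ and the same
  $N_0$ serves. The case $s \geq T$ is trivial, and (M2) completes the
  proof.
\end{proof}

Let $U \subset \R_+ \times \R^d$ be bounded and open. We say that
\emph{uniqueness holds in $U$} if, for each $(s,x) \in U$, all laws that
solve the martingale problem from $(s,x)$ up to
\begin{equation*}
  \tau_U = \inf\{t \geq s : (t,X_t) \notin U\}
\end{equation*}
agree on $\cC_{\tau_U}$. This notion involves the coefficients only on $U$.

\begin{lemma} \label{lem:local}
  Let $a$ and $b'$ be bounded Borel functions on a neighborhood of
  $(s_0,x_0)$, with values in $S^{d_0}_+$ and $\R^{d_0}$, and let $a$ be
  continuous in $x$. Suppose that for some $\mu$ and some Borel $c : \R_+
  \to \Smu$,
  \begin{equation} \label{eq:freeze}
    \|a(t,x) - c(t)\| \to 0 \qquad \text{as } (t,x) \to (s_0,x_0).
  \end{equation}
  Then uniqueness holds for the $(a,\,Bx + Jb')$-martingale problem in every
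  sufficiently small open neighborhood $U$ of $(s_0,x_0)$.
\end{lemma}
\begin{proof}
  Take $T = s_0 + 1$. Choose a continuous cutoff $0 \leq \chi \leq 1$, equal
  to one near $(s_0,x_0)$ and supported in a neighborhood on which $\|a -
  c\| \leq \varepsilon$, and set $\tilde a = c + \chi\,(a - c)$. Let $U
  \subset \{\chi = 1,\ t < T\}$, and let $\PP$ solve the problem from $(s,x)
  \in U$ up to $\tau = \tau_U$.

  Suppose first that $b' = 0$. The process $e^{-(t\vee s)B}X_t$ generates
  the same filtration as $X$. Up to $\tau$ it solves the problem of
  Lemma~\ref{lem:model} with coefficient $\tilde a(t,e^{tB}y)$. By (M3),
  $\PP$ is determined on $\cC_\tau$.

  In general, $a^{-1}b'$ is bounded on $U$. With the coefficients evaluated
  at $(r,X_r)$, put
  \begin{equation*}
    \cE = \exp\Bigl\{\int_s^\tau \langle a^{-1}b',\,dX'_r - (BX_r)'\,dr\rangle
          - \frac12\int_s^\tau \langle a^{-1}b',b'\rangle\,dr\Bigr\}.
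  \end{equation*}
  By Girsanov's theorem, $d\QQ = \cE^{-1}d\PP$ is an equivalent probability
  measure that solves the problem with $b' = 0$ up to $\tau$. So $\QQ$ is
  determined on $\cC_\tau$. This determines $\cE$ up to a $\QQ$-null set,
  and hence determines $d\PP = \cE\,d\QQ$ on $\cC_\tau$.
\end{proof}

The next two lemmas are the usual localization and existence arguments
(compare \cite[Section~6.6 and Chapter~10]{SV}), in the form that we need.

\begin{lemma} \label{lem:patch}
  Let $A$ and $b$ be locally bounded and Borel. If $\R_+ \times \R^d$ is
  covered by bounded open sets in which uniqueness holds, then the
  $(A,b)$-martingale problem has at most one solution from each point.
\end{lemma}
\begin{proof}
  Let $\PP_1$ and $\PP_2$ be solutions from $(s,x)$, and let $\Gamma \subset
  \R_+ \times \R^d$ be compact. Choose $\eta > 0$ so that every closed ball
  of radius $\eta$ centered in $\Gamma$ lies in a member of the cover. Define
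  bounded stopping times by $\tau_0 = s$ and
  \begin{equation*}
    \tau_{k+1} = \inf\{t \geq \tau_k :
                       |(t,X_t) - (\tau_k,X_{\tau_k})| \geq \eta\}
  \end{equation*}
  if $(\tau_k,X_{\tau_k}) \in \Gamma$, with $\tau_{k+1} = \tau_k$ otherwise.
  Suppose that $\PP_1 = \PP_2$ on $\cC_{\tau_k}$, as is the case for $k=0$.
  By (M4) and the choice of $\eta$, the conditional laws given
  $\cC_{\tau_k}$ of the path between $\tau_k$ and $\tau_{k+1}$ almost surely
  coincide. So $\PP_1 = \PP_2$ on $\cC_{\tau_{k+1}}$.

  Each path is uniformly continuous on bounded intervals. Hence $\tau_k$ is
  eventually equal to a time $\tau$ with $(\tau,X_\tau) \notin \Gamma$, and
  $X_{\cdot\wedge\tau}$ has the same law under $\PP_1$ and $\PP_2$. As
  $\Gamma$ exhausts $\R_+ \times \R^d$ we have $\tau \to \infty$, so $\PP_1
  = \PP_2$.
\end{proof}

For the rest of the paper, $a : \R_+ \times \R^d \to S^{d_0}_+$ and $b :
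\R_+ \times \R^d \to \R^d$ are Borel functions, and the hypotheses on them
are those of~\cite{Br}:
\begin{alignat}{2}
  \label{eq:H1}
  \inf_{t \leq T}\,\inf_{|\theta|=1}\langle a(t,x)\theta,\theta\rangle &> 0
    &\quad&\text{for all $T > 0$ and $x \in \R^d$,} \\
  \label{eq:H2}
  \lim_{y \to x}\,\sup_{t \leq T}\|a(t,y) - a(t,x)\| &= 0
    &&\text{for all $T > 0$ and $x \in \R^d$,} \\
  \label{eq:H3}
  \sup_{t,x}\ \frac{\|a(t,x)\| + |b(t,x)|^2}{1 + |x|^2} &< \infty.
\end{alignat}
They imply that $a$ is continuous in $x$ and that $a^{-1}$ is locally
bounded. They also give~\eqref{eq:freeze} at each point $(s_0,x_0)$, with
$c(t) = a(t \wedge (s_0+1),\,x_0)$ and a suitable $\mu$.

\begin{lemma} \label{lem:exist}
  Assume \eqref{eq:H1}--\eqref{eq:H3}, write $b = (b',b'')$, and suppose
  that $b''$ is continuous in $x$. Then the $(a,b)$-martingale problem has a
  solution from each point $(s,x)$.
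\end{lemma}
\begin{proof}
  Let $\zeta_k = \inf\{t \geq s : |X_t| \geq k\}$. Suppose that $\PP$
  solves, up to $t \wedge \zeta_k$, a problem whose coefficients
  satisfy~\eqref{eq:H3}. It\^o's formula for $1 + |X|^2$ and Gronwall's
  lemma give
  \begin{equation} \label{eq:noexplosion}
    \PP(\zeta_k \leq t) \leq e^{\kappa t}(1 + |x|^2)/k^2,
  \end{equation}
  where $\kappa$ depends only on $d$ and the bound in~\eqref{eq:H3}.

  Multiply $a$ and $(0,b'')$ by continuous, compactly supported cutoffs that
  equal one on larger and larger balls, and apply (M1). The resulting laws
  are tight, by~\eqref{eq:noexplosion} and the local boundedness of the
  coefficients. For a fixed test function, the martingale in the definition
  is eventually independent of the cutoff, and at each time it is a bounded
  continuous function of the path. So any limit point $\QQ$ solves the
  $(a,(0,b''))$-martingale problem.

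  Under $\QQ$, let $\cE_t$ be the stochastic exponential of $\int_s^t
  \langle a^{-1}b',dX'_r\rangle$. By Girsanov's theorem,
  $\cE_{t\wedge\zeta_k}\,d\QQ$ is a probability measure that solves the
  $(a,b)$-martingale problem up to $t \wedge \zeta_k$.
  Applying~\eqref{eq:noexplosion} to it, we get
  \begin{equation*}
    \E^{\QQ}[\cE_t] \geq \E^{\QQ}[\cE_{t\wedge\zeta_k};\ \zeta_k > t]
    \longrightarrow 1 \qquad \text{as } k \to \infty.
  \end{equation*}
  Thus $\cE$ is a martingale, and the consistent measures $\cE_t\,d\QQ$ on
  $\cC_t$ define the required solution.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{thm:linear}
  Let $B$ satisfy~\eqref{eq:kalman}, let $b' : \R_+ \times \R^d \to
  \R^{d_0}$ be Borel, and let $b(t,x) = Bx + Jb'(t,x)$. If
  \eqref{eq:H1}--\eqref{eq:H3} hold, then the $(a,b)$-martingale problem is
  well-posed.
\end{theorem}
\begin{proof}
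  Lemma~\ref{lem:exist} gives existence. By Lemma~\ref{lem:local},
  uniqueness holds in a neighborhood of every point, and
  Lemma~\ref{lem:patch} applies.
\end{proof}

The case of nonlinear drift follows by a local change of variables. Below,
$b'' \in C^{1,2,1}$ means that $b''$, $\partial_tb''$, $Db''$ and
$D^2_{x'}b''$ are continuous on $\R_+ \times \R^d$.

\begin{theorem} \label{thm:nonlinear}
  Let $d = d_0 + d_1$ with $d_1 \leq d_0$, and let $b = (b',b'')$, where
  $b'$ is Borel, $b'' \in C^{1,2,1}$, and $D_{x'}b''$ has rank $d_1$
  everywhere. If \eqref{eq:H1}--\eqref{eq:H3} hold, then the
  $(a,b)$-martingale problem is well-posed.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:patch} and~\ref{lem:exist}, it suffices to prove
  uniqueness in some neighborhood of a given point $(s_0,x_0)$. Choose a
  $(d_0-d_1) \times d_0$ matrix $\Pi$ whose rows complete those of
  $D_{x'}b''(s_0,x_0)$ to a basis of $\R^{d_0}$, and set
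  \begin{equation*}
    \Psi(t,x) = (b''(t,x),\,\Pi x'), \qquad H = D_{x'}\Psi, \qquad
    F(t,x) = (t,\,\Psi(t,x),\,x'').
  \end{equation*}
  The Jacobian determinant of $F$ is $\det H$, and $H_0 = H(s_0,x_0)$ is
  invertible. By the inverse function theorem, $F$ restricts to a
  homeomorphism from a bounded open neighborhood $O$ of $(s_0,x_0)$ onto an
  open set. (If $s_0 = 0$, first extend $b''$ to a $C^1$ function by
  $b''(-t,x) = 2b''(0,x) - b''(t,x)$.)

  Let $\cL$ be the operator of the $(a,b)$-martingale problem, and define on
  $F(O)$ the bounded functions
  \begin{equation*}
    \hat a = (HaH^\top) \circ F^{-1}, \qquad
    \hat b' = (\cL\Psi) \circ F^{-1}.
  \end{equation*}
  Then $\hat a$ is continuous in space, and it satisfies~\eqref{eq:freeze}
  at $F(s_0,x_0)$ with $H_0\,c(t)H_0^\top$ in place of $c(t)$. Define $\hat
  B$ by $(\hat Bz)' = 0$ and $(\hat Bz)'' = (z^1,\dots,z^{d_1})$. This matrix
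  satisfies~\eqref{eq:kalman}. By Lemma~\ref{lem:local}, uniqueness holds
  for the $(\hat a,\,\hat Bz + J\hat b')$-martingale problem in a
  neighborhood $\hat U$ of $F(s_0,x_0)$ with compact closure in $F(O)$. Put
  $U = F^{-1}(\hat U) \subset O$.

  Suppose that $X$ solves the $(a,b)$-martingale problem from $(s,x) \in U$
  up to $\tau_U$, and let $\hat X_t = (\Psi(t \vee s,X_t),\,X''_t)$. Up to
  $\tau_U$ the process $X''$ has finite variation, so It\^o's formula
  applies to $\Psi \in C^{1,2,1}$. It shows that $\hat X'$ has covariance
  $\hat a(t,\hat X_t)$ and drift $\hat b'(t,\hat X_t)$. Moreover,
  \begin{equation*}
    d\hat X''_t = b''(t,X_t)\,dt = (\hat B\hat X_t)''\,dt.
  \end{equation*}
  So $\hat X$ solves the $(\hat a,\,\hat Bz + J\hat b')$-martingale problem
  from $F(s,x)$ up to its exit time from $\hat U$, which is $\tau_U$. The
  law of $\hat X_{\cdot\wedge\tau_U}$ is therefore determined. Since
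  $(t,X_t) = F^{-1}(t,\hat X_t)$ for $s \leq t \leq \tau_U$, so is the law of
  $X_{\cdot\wedge\tau_U}$.
\end{proof}

\end{document}
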